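\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
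\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Effective log non-vanishing]{On the Effective Log Non-vanishing for Compact K\"ahler $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\D)$ be a non-algebraic log canonical compact K\"ahler $3$-fold such that $K_X+\D$ is nef and $r\D$ is integral, where $r\geq 3$. We show that $m(K_X+\D)$ has a non-zero section for $m=r\cdot\lcm(1,2,\ldots,2r-1)$, and that every integer which works for all such pairs is a multiple of this one. We also find the optimal bound for the first non-zero log plurigenus when the coefficients are standard, and for the index when $K_X+\D\equiv 0$.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Introduction}

The Abundance Conjecture predicts that a nef log canonical divisor $K_X+\D$ is semi-ample. The first step towards it is the non-vanishing: some multiple of $K_X+\D$ has a non-zero section. For projective $3$-folds both statements are due to Miyaoka, Kawamata and Keel--Matsuki--McKernan, see \cite{KMM94}. Terminal compact K\"ahler $3$-folds were treated in \cite{DP03, CHP16}. Das and Ou \cite[Theorem 1.1]{DO24} proved the non-vanishing for all log canonical compact K\"ahler $3$-folds, and the semi-ampleness when the numerical dimension is not $2$. They removed this restriction in \cite{DO23}. Recent preprints of OpenAI \cite{OAI26} announce log abundance in every dimension, in the K\"ahler case under logarithmic Iitaka subadditivity; see also \cite{HL26}. We do not use these preprints.

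In these results the multiple is only known to be sufficiently divisible. It is natural to ask which multiple works, as Enriques did for surfaces with his criterion $P_{12}=0$. For smooth projective $3$-folds there are explicit results in Kodaira dimension $0$ \cite{Kaw86, Mor86}, $1$ \cite{Che17} and $3$ \cite{CC10}, and a uniform result in Kodaira dimension $2$ \cite{VZ09}. For projective pairs, a multiple depending only on the dimension and the coefficients exists by \cite{CHL24} in dimension $3$ and by the preprint \cite{HLS26} in general, but to our knowledge its optimal value is unknown for $3$-folds.

In this article we answer the question for pairs on non-algebraic $3$-folds, which is the case of \cite[Theorem 1.1]{DO24} not covered by the projective theory. Set
\[
N(1):=12,\qquad N(r):=r\cdot\lcm(1,2,\ldots,2r-1)\quad\text{for } r\geq 2 .
\]
The first values are $12, 12, 180, 1680, 12600$. We write $P_m(X,\D)$ for the dimension of $H^0(X,\mcO_X(mK_X+\lfloor m\D\rfloor))$.

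\begin{theorem}\label{thm:main}
Let $(X,\D)$ be a non-algebraic compact K\"ahler $3$-fold log canonical pair, and let $r$ be a positive integer such that $r\D$ is integral. Assume that $K_X+\D$ is nef, or only pseudo-effective. Then the following hold:
\begin{enumerate}
\item (Non-vanishing) $H^0(X,\mcO_X(m(K_X+\D)))\neq 0$ for every multiple $m>12$ of $N(r)$.
\item $P_m(X,\D)\neq 0$ for some $m\leq 16r^4$. If $\D$ has standard coefficients, then $P_m(X,\D)\neq0$ for some $m\leq 6$, whatever $r$ is.
\item If $K_X+\D\equiv0$, then the least $m$ with $m(K_X+\D)\sim 0$ divides $N(r)$ and is at most $\max\{6,r(2r-1)\}$.
\end{enumerate}
\end{theorem}

Apart from $16r^4$, these numbers cannot be improved.

\begin{theorem}\label{thm:optimal}
Fix $r\geq1$. If $P_m(X,\D)\neq0$ for all pairs as in Theorem \ref{thm:main}, then $N(r)$ divides $m$. The bound $6$ in {\rm(2)} and the bound $\max\{6,r(2r-1)\}$ in {\rm(3)} are attained.
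\end{theorem}

Thus for $r\geq3$, ``sufficiently divisible'' means exactly ``divisible by $N(r)$''. The dependence on $r$ comes from the following result, which holds in every dimension.

\begin{theorem}\label{thm:any-dim}
Let $(X,\D)$ be a compact K\"ahler log canonical pair such that $K_X+\D$ is pseudo-effective and $r\D$ is integral. Assume that the MRC fibration of a resolution of $X$ has relative dimension $1$, and let $T$ be a smooth model of its base. If $N(r)$ divides $m$ and $P_m(T)\neq0$, then $P_m(X,\D)\neq 0$.
\end{theorem}

In particular, Theorem \ref{thm:main}(1) also holds for projective $3$-folds whose MRC base is a surface, and for K\"ahler $4$-folds whose MRC base is a non-algebraic $3$-fold.

A non-algebraic K\"ahler $3$-fold carries a holomorphic $2$-form, and our proof is built on this form; such $3$-folds were first studied in \cite{CP00}. If $X$ is uniruled, the boundary cuts out a binary form on each rational fiber. We multiply a covariant of this binary form by a power of the $2$-form and obtain a log pluricanonical form. This refines the argument of \cite[Section 3]{KMM94} and \cite[Section 9]{DO24}, where the boundary is written as a combination of pairs of sections on a finite cover. The main point is Theorem \ref{thm:invariant}: the invariants of degree $\lcm(1,\ldots,2r-1)$ have no common zero among the semistable binary forms of degree $2r$. The closest earlier result that we know is due to Floris \cite{Flo13}. She showed that $r\cdot\lcm(1,\ldots,2r)$ clears the denominators of the moduli part of a $\mbP^1$-fibration, and that no polynomial in $r$ does. Freeness of some uniform multiple of the moduli part was proved in \cite{PS09}. If $X$ is not uniruled, we deform it to a projective $3$-fold by Lin's theorem \cite{Lin17} and study the Iitaka fibration.

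\begin{remark}\label{rmk:missing}
We list what is not proved here. We do not decide the single value $m=12$ for $r\leq2$. For general $r$ we only locate the optimal bound in Theorem \ref{thm:main}(2) between $r(2r-1)$ and $16r^4$. Theorem \ref{thm:main} does not extend to all projective pairs, since there are smooth projective $3$-folds with $K_X\equiv0$ of index $66$. Finally, no uniform multiple of $K_X+\D$ is base point free, even for $X$ smooth and $\D=0$, because the Iitaka fibration can have fibers of any multiplicity.
\end{remark}

\section{Preliminaries}

We follow the terminology of \cite[Section 2]{DO24}. A compact variety is \emph{non-algebraic} if it is not Moishezon. A \emph{boundary} is a $\mbQ$-divisor with coefficients in $[0,1]$. Its coefficients are \emph{standard} if they have the form $1-\frac1n$ with $n\in\{1,2,\ldots,\infty\}$. The set of all $m$ with $P_m(X,\D)\neq0$ is closed under addition. We write $P_m(X)=P_m(X,0)$ and $q(X)=h^1(X,\mcO_X)$. We freely use the MMP and abundance for projective $3$-folds, and Enriques' theorem that a non-ruled projective surface has $P_4\neq0$ or $P_6\neq0$ \cite[Chapter VI]{Bea96}.

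\begin{lemma}\label{lem:standard}
Let $\Theta$ be a boundary on $\mbP^1$ with standard coefficients and $\deg\Theta\geq2$. Then either $\Supp\Theta$ has at least four points, or the coefficients of $\Theta$ are
\[
(1,1),\quad (\tfrac12,\tfrac12,1),\quad (\geq\tfrac23,\geq\tfrac23,\geq\tfrac23),\quad (\tfrac12,\geq\tfrac34,\geq\tfrac34)\quad\text{or}\quad(\tfrac12,\tfrac23,\geq\tfrac56).
\]
In particular, $\deg\lfloor m\Theta\rfloor\geq2m$ for $m=4$ or $m=6$.
\end{lemma}

\begin{proof}
This is the list of solutions of $\frac1{n_1}+\frac1{n_2}+\frac1{n_3}\leq1$.
\end{proof}

\begin{theorem}[Koll\'ar]\label{thm:kollar}
Let $f:X\to Z$ be a surjective morphism of projective varieties, where $X$ has terminal singularities.
\begin{enumerate}
\item \cite[Chapter 10]{Kol95} If $M$ is a $\mbQ$-Cartier Weil divisor and $M-K_X$ is $\mbQ$-linearly equivalent to the pullback of an ample $\mbQ$-divisor, then $H^i(Z,f_*\mcO_X(M))=0$ for $i>0$.
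\item \cite{Kol86} Assume that $Z$ is smooth and that $f$ is smooth outside a simple normal crossing divisor on $Z$. Then $R^if_*\mcO_X$ is the graded piece $\operatorname{Gr}^0_F$ of the lower canonical extension of the variation of Hodge structure $R^if_*\mbQ$. In particular it is locally free. The Leray spectral sequence of $\mcO_X$ degenerates.
\end{enumerate}
\end{theorem}

We need Kodaira's canonical bundle formula in the following form, cf. \cite{Fuj86, Nak88}.

\begin{lemma}\label{lem:elliptic}
Let $X\bir S$ be a dominant map from a smooth projective $3$-fold to a surface, whose generic fiber is a curve of genus $1$. Let $J$ be a smooth projective model of its Jacobian fibration. On a suitable smooth model $S$, let $h:J_0\to S$ be the minimal Weierstrass model of $J$, given by a line bundle $L$ and sections $g_2\in H^0(S,4L)$, $g_3\in H^0(S,6L)$. Let $B=\frac1{12}\dv(c\,g_2^3+c'g_3^2)$ for general $c,c'\in\mbC$. Then there is a boundary $\Theta$ on $S$ with standard coefficients such that:
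\begin{enumerate}
\item $P_m(X)=h^0(S,m(K_S+L)+\lfloor m\Theta\rfloor)$ and $P_m(J)=h^0(S,m(K_S+L))$;
\item $h^i(X,\mcO_X)=h^i(S,\mcO_S)+h^{i-1}(S,-L)=h^i(J,\mcO_J)$;
\item $(S,B+\Theta)$ and $(J_0,h^*\Theta)$ are klt, and $K_{J_0}\sim h^*(K_S+L)$.
\end{enumerate}
In particular, if $P_1(S)\neq0$, then $P_4(X)\neq0$ or $P_6(X)\neq0$.
\end{lemma}

\begin{proof}
We blow up $S$ until the $j$-invariant is a morphism, both fibrations have models which are smooth outside a simple normal crossing divisor, and no prime divisor of $X$ or $J$ maps to a point. The last condition is achieved by flattening. Let $\Theta=\sum(1-\frac1{n_i})\Theta_i$, where the fiber over the generic point of $\Theta_i$ is multiple of multiplicity $n_i$. Then (1) is Kodaira's formula at the generic points of the curves in $S$, and (2) follows from Theorem \ref{thm:kollar}(2).

By Kodaira's classification, $B$ is the sum of $\frac1{12}$ of a general fiber of $j$ and of a simple normal crossing divisor with coefficients at most $\frac56$. Multiple fibers have type $I_b$, so $B$ has no component in common with $\Theta$. Hence $(S,B+\Theta)$ is klt. Locally on $S$, the sheaf $\omega_{J_0}$ is generated by the product of a generator of $\omega_S$ and $dx/y$. The integral of $|dx/y|^2$ over a fiber is bounded by a constant times
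\[
\max\{|g_2|^3,|g_3|^2\}^{-1/6}\,\bigl(1+\bigl|\log|g_2^3-27g_3^2|\bigr|\bigr).
\]
So the klt property of $(S,B+\Theta)$ gives the local integrability which characterizes that of $(J_0,h^*\Theta)$. The last assertion holds because $g_2$ or $g_3$ is non-zero.
\end{proof}

\part{Non-vanishing for uniruled pairs}

\section{Invariants of binary forms}

An \emph{invariant} will mean a homogeneous $\SL_2$-invariant polynomial on the space of binary forms of degree $2r$. A non-zero form of degree $2r$ is \emph{semistable} if its roots have multiplicity at most $r$, and \emph{stable} if they have multiplicity less than $r$. Set $\Lambda(1)=2$ and $\Lambda(r)=\lcm(1,\ldots,2r-1)$ for $r\geq2$. The main result of this section is the following.

\begin{theorem}\label{thm:invariant}
For every semistable binary form $\varphi$ of degree $2r$ there is an invariant $I$ of degree $\Lambda(r)$ with $I(\varphi)\neq0$.
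\end{theorem}

Let $\varphi$ be stable, so that $r\geq2$. The elements of $\SL_2$ which preserve the line $\mbC\varphi$ form a finite group, which acts on this line by a character. Let $e(\varphi)$ be the order of this character.

\begin{lemma}\label{lem:character}
We have $e(\varphi)\leq2r-1$.
\end{lemma}

\begin{proof}
Choose an element whose value $\chi$ generates the image of the character, and diagonalize it. It multiplies $x^{r+i}y^{r-i}$ by $\zeta^i$ for some root of unity $\zeta$. Since $\varphi$ is stable, it contains monomials with $i=a$ and $i=-b$ for some $1\leq a,b\leq r$. Hence $\chi=\zeta^a=\zeta^{-b}$, and the order of $\chi$ divides $(a+b)/\gcd(a,b)$. This number is $2$ if $a=b$, and at most $2r-1$ otherwise.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $\varphi$ be stable of degree $d=2r$. Let $k$ be a multiple of $e(\varphi)$ such that
\[
k\geq 2d(d-3)\bigl((d-1)(d-2)+1\bigr).
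\]
Then some invariant of degree $k$ does not vanish at $\varphi$.
\end{lemma}

\begin{proof}
Write $\varphi=\prod_{i=1}^d\det(v_i,\cdot)$ with $v_i\in\mbC^2$. There are at least three distinct roots, so we may assume that $v_1,v_2,v_3$ are pairwise independent. For $w=(w_1,\ldots,w_d)\in(\mbC^2)^d$ set $[ij]=\det(w_i,w_j)$. For $j\geq4$ consider the following forms in auxiliary variables $\xi,\eta$:
\[
\lambda_j(w)=[1j][23]\,\xi+[2j][31]\,\eta,\qquad Q(w)=\prod_{j\geq4}\lambda_j(w).
\]
The coefficients of $\lambda_j$ are $\SL_2$-invariant and linear in each of $w_1,w_2,w_3,w_j$. If $w_1,w_2,w_3$ are pairwise independent and $w_j\neq0$, then $\lambda_j(w)\neq0$, and its class in $\mbP^1$ records the cross-ratio of $w_1,w_2,w_3,w_j$.

For a permutation $\sigma$ set $\sigma v=(v_{\sigma(1)},\ldots,v_{\sigma(d)})$. Note that $Q(\sigma v)$ depends only on the triple $(\sigma(1),\sigma(2),\sigma(3))$. Let $\Phi(w)$ be the product of the following polynomials:
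\begin{enumerate}
\item[(a)] $[12][13][23]$;
\item[(b)] for each triple such that $Q(\sigma v)\notin\mbC\, Q(v)$, one polynomial $\ell(Q(w))$, where $\ell$ is a linear functional with $\ell(Q(\sigma v))=0$ and $\ell(Q(v))\neq0$;
\item[(c)] $\det(\lambda_j(w),\lambda_i(v))$, for all $i,j\geq4$ such that $\lambda_i(v)$ and $\lambda_j(v)$ are not proportional.
\end{enumerate}
Then $\Phi$ is $\SL_2$-invariant and multihomogeneous, and $\Phi(v)\neq0$. Suppose that $\Phi(\sigma v)\neq0$. By (a) and (b), $Q(\sigma v)$ is a non-zero multiple of $Q(v)$. So each $\lambda_j(\sigma v)$ is proportional to some $\lambda_i(v)$, and then to $\lambda_j(v)$ by (c). Therefore there are $\gamma\in\SL_2$ and $c_1,\ldots,c_d\in\mbC^*$ such that
\begin{equation}\label{eqn:survivor}
v_{\sigma(j)}=c_j\,\gamma v_j\quad\text{for all }j.
\end{equation}
In this case $\gamma$ multiplies $\varphi$ by $(\prod c_j)^{-1}$, so that $(\prod c_j)^k=1$.

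The total degree $\delta$ of $\Phi$ is even, and
\[
\delta\leq 6+4(d-3)\bigl(d(d-1)(d-2)-1\bigr)+4(d-3)(d-4)\leq 2k .
\]
The degree $\delta_j$ of $\Phi$ in $w_j$ is at most $\delta/3\leq k$. Take $k-\delta_j$ copies of each index $j$, that is, $2rk-\delta$ indices in all. As $\varphi$ is stable, at most $(r-1)k\leq rk-\delta/2$ of them belong to any one root. So we can split them into pairs $\{i,j\}$ belonging to different roots: list them root by root, and match the first half of the list with the second half. Let $\Psi$ be the product of $\Phi$ and of the corresponding brackets $[ij]$. It has degree $k$ in each $w_j$, and $\Psi(v)\neq0$.

The symmetrization $\sum_\sigma\Psi(\sigma w)$ is an invariant of degree $k$ of the form $\prod\det(w_i,\cdot)$. By \eqref{eqn:survivor}, each non-zero term of $\sum_\sigma\Psi(\sigma v)$ equals $(\prod c_j)^k\Psi(v)=\Psi(v)$. Hence the sum is non-zero.
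\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
If $\varphi$ is not stable, its orbit closure contains a non-zero multiple of $x^ry^r$. The quadratic invariant does not vanish there, and $\Lambda(r)$ is even.

For $r=2,3,4,5$ the ring of invariants has a homogeneous system of parameters of degrees
\[
(2,3),\qquad(2,4,6,10),\qquad(2,3,4,5,6,7),\qquad(2,4,6,6,8,9,10,14)
\]
respectively, see \cite{Igu60, Shi67, BP10}. Such a system has no common semistable zero, and these degrees divide $\Lambda(r)=6,60,420,2520$ respectively.

Let $r\geq6$ and let $\varphi$ be stable. By Lemma \ref{lem:character}, $e(\varphi)$ divides $\Lambda(r)$, so it remains to check the inequality of Lemma \ref{lem:construction}. For $d=12$ it reads $27720\geq23976$. In general its right hand side is at most $2d^4$. For $14\leq d\leq20$ we have $\Lambda(r)\geq360360>2d^4$. For $d\geq22$ we have $\Lambda(r)\geq2^{d-1}>2d^4$, since $\lcm(1,\ldots,n)\geq2^n$ for $n\geq7$ \cite{Nai82}.
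\end{proof}

The next lemma reduces forms of higher degree to forms of degree $2r$. Let $\varphi$ have degree $d\geq2r$, and let $\tilde\varphi$ be the associated symmetric $d$-linear form. The \emph{polar} of $\varphi$ at $x\in\mbC^2$ is the form $\varphi_x(u)=\tilde\varphi(x^{d-2r},u^{2r})$, where the exponents denote repeated arguments.

\begin{lemma}\label{lem:polar}
If the roots of $\varphi$ have multiplicity at most $r$, then $\varphi_x$ is semistable for general $x$.
\end{lemma}

\begin{proof}
Suppose not. Then there are holomorphic maps $x(t),u(t)$ from a disc to $\mbC^2\setminus\{0\}$, with $x$ and $x'$ independent, such that the $r$-linear form
\begin{equation}\label{eqn:polar}
\tilde\varphi(x^{i},u^{d-r-i},\ast^r)
\end{equation}
vanishes for all $t$ when $i=d-2r$. Assume that it vanishes for some $i>0$. Differentiate in $t$, and put $u$ in one of the free arguments. The term containing $u'$ is a value of \eqref{eqn:polar}, so it is zero. We obtain $\tilde\varphi(x',x^{i-1},u^{d-r-i+1},\ast^{r-1})=0$. The same holds with $x$ in place of $x'$, so \eqref{eqn:polar} vanishes for $i-1$. By induction $\tilde\varphi(u^{d-r},\ast^r)=0$. Thus $u$ is a root of multiplicity greater than $r$, a contradiction.
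\end{proof}

\section{Non-vanishing theorem for $\mbP^1$-fibrations}

In this section we turn invariants into log pluricanonical forms.

\begin{theorem}\label{thm:P1}
Let $g:W\to T$ be a surjective morphism of compact complex manifolds with general fiber $F\cong\mbP^1$. Let $\D$ be a boundary on $W$ such that $r\D$ is integral and $(K_W+\D)\cdot F\geq0$.
\begin{enumerate}
\item If $r\Lambda(r)$ divides $m$ and $P_m(T)\neq0$, then $P_m(W,\D)\neq0$.
\item If $P_1(T)\neq0$, then $P_m(W,\D)\neq0$ for some $m\leq16r^4$. If moreover $\D$ has standard coefficients, we can take $m=4$ or $m=6$.
\item Assume that $P_1(T)\neq0$, $(K_W+\D)\cdot F=0$ and $P_m(W,\D)\leq1$ for all $m$. Then $P_{er}(W,\D)\neq0$ for some $e\leq\max\{2,2r-1\}$.
\end{enumerate}
\end{theorem}

Let $T^\circ\subset T$ be a dense Zariski open set over which $g$ is a $\mbP^1$-bundle and $\Supp\D$ is \'etale. Let $p_1,\ldots,p_d$ be the points of $\Supp\D$ on a fiber $F$ over $T^\circ$, possibly listed with repetitions. In a coordinate $z$ on $F$ set
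\[
\eta_{ij}=d\log\frac{z-p_i}{z-p_j}=\frac{(p_i-p_j)\,dz}{(z-p_i)(z-p_j)}.
\]
This form does not depend on the coordinate. A homogeneous polynomial of degree $m$ in the $\eta_{ij}$ which is invariant under the monodromy of the points $p_i$ defines a meromorphic section $s$ of $mK_{W/T}$ over $T^\circ$.

\begin{lemma}\label{lem:vertical}
Let $s$ be as above and $\tau\in H^0(T,mK_T)$. Then $s\cdot g^*\tau$ is a meromorphic $m$-canonical form on $W$ with no pole along any vertical prime divisor.
\end{lemma}

\begin{proof}
Choose a generically finite surjection $T'\to T$ from a compact manifold over which the $p_i$ become meromorphic sections. Let $W'$ be a resolution of the main component of $W\times_TT'$. The direct image of the line bundle of one of these sections is a coherent sheaf of rank $2$ on $T'$. Over a Stein open subset of $T'$, the ratio of two general sections of this sheaf is a meromorphic function $z$ which is a coordinate on the general fiber. So locally over $T'$, each non-zero $\eta_{ij}$ is the restriction to the fibers of $d\log u_{ij}$ for a meromorphic function $u_{ij}$. It follows that $s\cdot g^*\tau$ is meromorphic on $W'$, and hence on $W$.

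Let $E\subset W$ be a vertical prime divisor, with equation $t$ near a general point, and let $n=\dim T$. Locally $\tau=\phi\,\tau_0^{m}$, where $\phi$ is a holomorphic function and $\tau_0$ is a holomorphic $n$-form. Since $\dim g(E)<n$, the form $g^*\tau_0$ restricts to zero on $E$. Therefore $g^*\tau_0=t\,\alpha$, where $\alpha$ is a section of $\Omega^n_W(\log E)$.

Let $E'\subset W'$ be a prime divisor dominating $E$. The forms $d\log u_{ij}\wedge\alpha$ are logarithmic along $E'$. Hence the pullback of $t^{-m}s\cdot g^*\tau$ has a pole of order at most $m$ along $E'$. By the ramification formula, $t^{-m}s\cdot g^*\tau$ has a pole of order at most $m$ along $E$. This proves the lemma.
\end{proof}

Now we can prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:P1}]
Write $r\D|_F=p_1+\cdots+p_d$, and let $\varphi$ be a binary form with these roots. Then $d\geq2r$, and the roots have multiplicity at most $r$. For an invariant $I$ of degree $k$ set
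\[
s_I=\frac{I(\varphi_z)}{\varphi(z)^k}\,dz^{kr}.
\]
The numerator is an $\SL_2$-invariant of $p_1,\ldots,p_d,z$. It is symmetric in the $p_i$, of degree $k$ in each of them, and of degree $k(d-2r)$ in $z$. By the first fundamental theorem of invariant theory, it is a linear combination of products of $kr$ factors $p_i-p_j$ and $k(d-2r)$ factors $z-p_i$, in which each index occurs $k$ times. Thus $s_I$ is a symmetric polynomial of degree $kr$ in the $\eta_{ij}$, and its poles are bounded by $kr\D|_F$. By Lemma \ref{lem:vertical},
\begin{equation}\label{eqn:section}
s_I\cdot g^*\tau\in H^0(W,kr(K_W+\D))\quad\text{for every }\tau\in H^0(T,krK_T).
\end{equation}

(1) Fix one fiber over $T^\circ$. By Lemma \ref{lem:polar} and Theorem \ref{thm:invariant}, there is an invariant $I$ of degree $m/r$ such that $s_I\neq0$ on this fiber. Now apply \eqref{eqn:section}.

(2) Every semistable form of degree $2r$ is a non-zero of some invariant of degree at most $2(2r)^3$ \cite{Der01}. This gives the first statement in the same way.

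Assume that the coefficients are standard. If $\Supp\D$ meets $F$ in at least four points, we replace $\D$ by $\frac12\Supp\D$. Then $r=2$, and one of the invariants of degrees $2$ and $3$ of binary quartics gives $m=4$ or $m=6$. Otherwise, let $p_i$ be the distinct points of $\D|_F$, ordered as in Lemma \ref{lem:standard}. In the five cases of that lemma we take respectively
\[
s=\eta_{12}^2,\qquad \eta_{13}\eta_{23},\qquad(\eta_{12}\eta_{13}\eta_{23})^2,\qquad\eta_{12}\eta_{13}\eta_{23}^2,\qquad\eta_{12}\eta_{13}^2\eta_{23}^3 .
\]
These have degrees $m=2,2,6,4,6$ and poles bounded by $\lfloor m\D\rfloor|_F$. They are invariant under all permutations which preserve the coefficients. We conclude by Lemma \ref{lem:vertical}.

(3) Here $d=2r$, so $s_I=I(\varphi)(dz^r/\varphi)^k$. If $\varphi$ is not stable on the general fiber, the quadratic invariant gives $e=2$. Assume that it is stable. By \eqref{eqn:section} and the hypothesis, the ratio of any two invariants of the same degree is constant on $T^\circ$. Since invariants separate stable orbits, all the pairs $(F,\D|_F)$ over $T^\circ$ are isomorphic to the one given by a fixed form $\varphi_0$. The cross-ratios of the $p_i$ are then locally constant, so the family is locally trivial.

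Let $e=e(\varphi_0)$. The differential $(dz^r/\varphi_0)^e$ is invariant under all automorphisms of the pair. Thus it defines a section $s$ of $er(K_{W/T}+\D)$ over $T^\circ$. A power of $s$ is a constant multiple of $s_I$, where $I(\varphi_0)\neq0$. If $0\neq\tau\in H^0(T,erK_T)$, then a power of $s\cdot g^*\tau$ extends to $W$ by \eqref{eqn:section}, and so does $s\cdot g^*\tau$. We conclude by Lemma \ref{lem:character}.
\end{proof}

\part{Non-vanishing for non-uniruled pairs}

\section{Reduction step}

When $X$ is not uniruled we can discard the boundary. We need the following property of the plurigenera.

\begin{definition}
We say that a $3$-fold satisfies $(\ast)$ if $P_4\neq0$, or $P_6\neq0$, or $P_5$, $P_{24}$ and $P_{36}$ are all non-zero.
\end{definition}

If $(\ast)$ holds, then $P_m\neq0$ for some $m\leq6$, and also for every multiple $m>12$ of $12$.

\begin{theorem}\label{thm:two-form}
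Let $X$ be a non-uniruled smooth projective $3$-fold such that $H^2(X,\mcO_X)\neq0$ and $\kappa(X)\leq2$. Then $X$ satisfies $(\ast)$.
\end{theorem}

\begin{corollary}\label{cor:kahler}
Every non-algebraic non-uniruled compact K\"ahler manifold $X$ of dimension $3$ satisfies $(\ast)$.
\end{corollary}

\begin{proof}
We have $H^2(X,\mcO_X)\neq0$ by Kodaira's criterion, and $\kappa(X)\leq2$. There is a constant $m_0$ such that the $m_0$-canonical map of every $3$-fold of general type is birational \cite{HM06}. Such a $3$-fold has $P_{km_0}\geq\binom{k+3}3$ for all $k$. Fix $k$ with $P_{km_0}(X)<\binom{k+3}{3}$.

By \cite[Theorem 1.1]{Lin17}, $X$ has arbitrarily small deformations $X_t$ which are projective. Hodge numbers and uniruledness are invariant in K\"ahler families \cite{Fuj81, Lev81}. By semicontinuity we may assume that $P_m(X_t)\leq P_m(X)$ for $m\leq36$ and for $m=km_0$. Then Theorem \ref{thm:two-form} applies to $X_t$, and $(\ast)$ passes from $X_t$ to $X$.
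\end{proof}

We now begin the proof of Theorem \ref{thm:two-form}. We work under the following hypothesis until the end of Section \ref{sec:kappa2}.

\begin{assumption}\label{asmp}
$X$ is a minimal projective $3$-fold with $\mbQ$-factorial terminal singularities such that $H^2(X,\mcO_X)\neq0$ and $P_1(X)=0$. We denote by $f:X\to Z$ its Iitaka fibration, so that $K_X$ is $\mbQ$-linearly equivalent to the pullback of an ample $\mbQ$-divisor.
\end{assumption}

The first half of the next proof is the usual Fourier--Mukai argument for irregular varieties, as in \cite{CH07}.

\begin{lemma}\label{lem:irregular}
If $q(X)>0$, then $P_4(X)\neq0$ or $P_6(X)\neq0$.
\end{lemma}

\begin{proof}
The variety $Z$ has rational singularities \cite{Amb05}, so its Albanese map $a:Z\to\Alb(Z)$ is a morphism.

\textbf{Case I:} $q(Z)>0$. A general fiber of $a\circ f$ is smooth of dimension at most $2$, with nef canonical class. By Enriques' theorem, $a_*f_*\mcO_X(mK_X)\neq0$ for $m=4$ or $m=6$. By Theorem \ref{thm:kollar}(1), the sheaf $f_*\mcO_X(mK_X)\otimes a^*\xi$ has no higher cohomology for any $\xi\in\Pic^0(\Alb(Z))$. Its Euler characteristic is therefore $P_m(X)$ for all $\xi$. If this number were zero, the Fourier--Mukai transform of $Ra_*f_*\mcO_X(mK_X)$ would vanish. This is impossible, as the transform is an equivalence \cite{Muk81}.

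\textbf{Case II:} $q(Z)=0$. The generic fiber $X_\eta$ of $f$ has canonical singularities and numerically trivial canonical class. By \cite[Theorem 8.3]{Kaw85}, its Albanese map is an \'etale fiber bundle. Hence the abelian variety $\Aut^0(X_\eta)$ maps onto $\Alb(X_\eta)$. A $1$-form on $X$ which vanishes on $X_\eta$ comes from $Z$, so $\Alb(X_\eta)$ maps onto the constant abelian variety $A=\Alb(X)$.

By Poincar\'e's reducibility theorem over $\mbC(Z)$, there is a homomorphism $A\to\Aut^0(X_\eta)$ whose composite to $A$ is multiplication by some $n>0$. Thus $A$ acts birationally on $X$. Let $F$ be a component of a general fiber of $X\to A$, and let $G\subset A[n]$ be its stabilizer. Then $X$ is birational to the free quotient $(F\times A)/G$, where we replace $F$ by a smooth model with a regular $G$-action. In particular $\chi(\mcO_X)=0$ and $P_m(X)=\dim H^0(F,mK_F)^G$.

If $q(X)=1$, then $\chi(\mcO_X)=0$ gives $h^2(\mcO_X)=P_1(X)$, against Assumption \ref{asmp}. So $F$ is a point or a curve of positive genus. In the latter case, either $F/G$ has positive genus or Lemma \ref{lem:standard} applies to the branch boundary of $F\to F/G$. This gives an invariant section for $m=4$ or $m=6$.
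\end{proof}

The following lemma is in the spirit of \cite{Kaw86, Mor86}.

\begin{lemma}\label{lem:kappa0}
If $\kappa(X)=0$, then $4K_X\sim0$ or $6K_X\sim0$.
\end{lemma}

\begin{proof}
Let $Y\to X$ be the index one cover. Then $Y$ is terminal and $K_Y\sim0$. A generator $\gamma$ of the Galois group acts on $H^3(Y,\mcO_Y)$ by a root of unity $\zeta$, whose order is the index of $K_X$. Since $\gamma$ fixes a non-zero vector of $H^2(Y,\mcO_Y)$, Serre duality shows that $\zeta$ is an eigenvalue of $\gamma$ on $H^1(Y,\mcO_Y)$. If $q(Y)=1$, then $\zeta$ comes from an automorphism of an elliptic curve, and we are done.

If $q(Y)\geq2$, then $Y$ is an \'etale quotient of an abelian $3$-fold by \cite[Theorem 8.3]{Kaw85}. It is itself abelian, because $K_Y\sim0$ and $q(Y)\geq2$. So the eigenvalues on $H^1(Y,\mcO_Y)$ have the form $\zeta,u,u^{-1}$, and those on $H^1(Y,\mbQ)$ are $\zeta,\zeta^{-1},u,u,u^{-1},u^{-1}$. If $\zeta\neq\pm1$, only $\zeta$ and $\zeta^{-1}$ have odd multiplicity. Hence $\zeta$ has degree at most $2$ over $\mbQ$.
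\end{proof}

\section{The case of Kodaira dimension one}

In this section we prove the following.

\begin{proposition}\label{pro:kappa1}
Under Assumption \ref{asmp}, if $\kappa(X)=1$ and $q(X)=0$, then $X$ satisfies $(\ast)$.
\end{proposition}

Here $Z=\mbP^1$. The general fiber $F$ is an Enriques, bielliptic, K3 or abelian surface, and
\begin{equation}\label{eqn:leray}
0\neq H^2(X,\mcO_X)=H^1(Z,R^1f_*\mcO_X)\oplus H^0(Z,R^2f_*\mcO_X).
\end{equation}
This excludes Enriques surfaces. If $F$ is bielliptic, the Albanese map of the generic fiber gives a map $X\bir S$ with elliptic fibers onto an elliptic surface $p:S\to Z$. By Theorem \ref{thm:kollar}(2), $R^1p_*\mcO_S\cong R^1f_*\mcO_X$ and $R^2f_*\mcO_X=0$. So $P_1(S)\neq0$ by \eqref{eqn:leray}, and Lemma \ref{lem:elliptic} gives $(\ast)$. From now on we assume that $K_F\sim0$.

Let $\mcH=f_*\omega_{X/Z}=\mcO_Z(H)$ and $\lambda=\deg\mcH$. The zero divisor of $f^*f_*\omega_X\to\omega_X$ is vertical and numerically trivial over $Z$, so it is a rational combination of fibers. Hence
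\[
K_X\sim f^*D,\qquad D=K_Z+H+\sum_Pd_P\,P,\qquad 0\leq d_P<1,
\]
and $P_m(X)=h^0(Z,\lfloor mD\rfloor)$. We have $\deg D>0$, and $\lambda\leq1$ as $P_1(X)=0$. Write $d_P=a_P/n_P$ in lowest terms. Then $n_P$ divides all the multiplicities of $f^*P$.

Choose a coordinate $t$ on $Z$ such that $\infty$ is a general point. Let $\pi:Z'\to Z$ be the cover obtained by adjoining all the $(t-t(P))^{1/n_P}$. Let $f':X'\to Z'$ be the normalized base change. Away from the smooth fiber over $\infty$, the map $X'\to X$ is \'etale in codimension $1$. Thus $X'$ is terminal, and the ramification formula gives
\begin{equation}\label{eqn:cover}
\omega_{X'/Z'}\cong f'^*\mcH',\qquad \mcH'=\pi^*\mcH\otimes\mcO_{Z'}\Bigl(-\sum_P\sum_{P'\mapsto P}(n_P-1-a_P)P'\Bigr).
\end{equation}
Since $\mcH'=f'_*\omega_{X'/Z'}$ has non-negative degree \cite{Fuj78a}, we obtain
\begin{equation}\label{eqn:alpha}
\sum_P(1-\alpha_P)\leq\lambda,\qquad\text{where }\alpha_P:=\frac{a_P+1}{n_P}\leq1 .
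\end{equation}

\begin{lemma}\label{lem:three-points}
Either $P_4(X)\neq0$, or $P_6(X)\neq0$, or $\lambda=1$ and exactly two of the $d_P$ are positive.
\end{lemma}

\begin{proof}
If $\lambda=0$, then $d_P=1-1/n_P$ for all $P$ by \eqref{eqn:alpha}, and Lemma \ref{lem:standard} applies. Let $\lambda=1$. Then $\sum d_P>1$, so at least two of the $d_P$ are positive.

Suppose that three of them, $d_1,d_2,d_3$, are positive, with $\alpha_1\geq\alpha_2\geq\alpha_3$. By \eqref{eqn:alpha}, $\alpha_1+\alpha_2+\alpha_3\geq2$. Since $a_i\geq1$, we have $d_i\geq\alpha_i/2$. Moreover $d_i\geq\frac12$ if $\alpha_i>\frac23$, and $d_i\geq\frac13$ if $\alpha_i>\frac12$. There are four cases.
\begin{itemize}
\item If $\alpha_2>\frac23$, then $d_1,d_2\geq\frac12$.
\item If $\alpha_1\leq\frac23$, then all $\alpha_i$ equal $\frac23$, and all $d_i\geq\frac13$.
\item If $\alpha_1>\frac23\geq\alpha_2>\frac12$, then $\alpha_3\geq\frac13$ and $(d_1,d_2,d_3)\geq(\frac12,\frac13,\frac16)$.
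\item If $\alpha_2\leq\frac12$, then $\alpha_1=1$, $\alpha_2=\alpha_3=\frac12$ and $(d_1,d_2,d_3)\geq(\frac12,\frac14,\frac14)$.
\end{itemize}
In each case $\deg\lfloor mD\rfloor=-m+\sum\lfloor md_P\rfloor\geq0$ for $m=4$ or $m=6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:kappa1}]
We may assume that $\lambda=1$ and that $d_P>0$ exactly at two points $Q_1,Q_2$. Since $R^2f_*\mcO_X\cong\mcH^{-1}$, it follows from \eqref{eqn:leray} that $H^1(Z,R^1f_*\mcO_X)\neq0$. So $F$ is abelian, and as $q(X)=0$,
\[
\mcE:=(R^1f_*\mcO_X)^\vee\cong\mcO(e_1)\oplus\mcO(e_2),\qquad e_1\geq2,\quad e_2\geq1 .
\]
Let $\mathbb V$ be the local system $R^1f_*\mbQ$ on the locus where $f$ is smooth. By Theorem \ref{thm:kollar}(2), $\mcE$ and $\mcH$ are the upper canonical extensions of the Hodge bundle $H^{1,0}$ of $\mathbb V$ and of its determinant. We recall what this means, see \cite{Sch73, Kol86}. Near a point $P$ with local coordinate $t$, there are rational numbers $1>\beta_1\geq\beta_2\geq0$ and a frame $\omega_1,\omega_2$ of $\mcE$ such that:
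\begin{enumerate}
\item[(a)] the eigenvalues of the local monodromy are $e^{\pm2\pi i\beta_1}$, $e^{\pm2\pi i\beta_2}$;
\item[(b)] up to powers of $|\log|t||$, the Hodge norm of $h_1\omega_1+h_2\omega_2$ is $\max_j|h_j||t|^{-\beta_j}$;
\item[(c)] $\mcH$ is generated by $t^{c_P}\omega_1\wedge\omega_2$, where $c_P=\lfloor\beta_1+\beta_2\rfloor\in\{0,1\}$;
\item[(d)] after the base change $t=s^n$, the new frame is $s^{\lfloor n\beta_1\rfloor}\omega_1$, $s^{\lfloor n\beta_2\rfloor}\omega_2$.
\end{enumerate}
In particular $\deg\mcE=\lambda+\sum_Pc_P$.

\begin{claim}\label{clm:carry}
If $c_P=1$, then $d_P\geq1-\beta_2(P)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:carry}]
Let $\mcE'=(R^1f'_*\mcO_{X'})^\vee$. Relative duality and \eqref{eqn:cover} give
\[
\mcE'\cong R^1f'_*\omega_{X'/Z'}\cong\mcE'^\vee\otimes\mcH'.
\]
Thus $\deg\mcE'=\deg\mcH'$, and $c_{P'}=0$ for all $P'\in Z'$. Let $n=n_P$. By (c) and (d), $\mcH'$ is generated over $P$ by $s^{\lfloor n\beta_1\rfloor+\lfloor n\beta_2\rfloor}\omega_1\wedge\omega_2$. By \eqref{eqn:cover} it is also generated by $s^{n+(n-1-a_P)}\omega_1\wedge\omega_2$. Therefore
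\[
a_P=(n-1-\lfloor n\beta_1\rfloor)+(n-\lfloor n\beta_2\rfloor)\geq n(1-\beta_2).\qedhere
\]
\end{proof}

By the claim, $c_P=0$ outside $Q_1,Q_2$. Since $\deg\mcE\geq3$, we conclude that $c_{Q_1}=c_{Q_2}=1$ and $\mcE\cong\mcO(2)\oplus\mcO(1)$. Set
\[
x=\beta_2(Q_1),\qquad y=1-\beta_2(Q_2).
\]
If $j/m\in[x,y]$, then $\lfloor md_{Q_1}\rfloor\geq m-j$ and $\lfloor md_{Q_2}\rfloor\geq j$ by the claim, so that $P_m(X)\neq0$. It remains to find such fractions.

We first list the possible values of $\beta_2$ at $Q_1$ and $Q_2$. If $e^{2\pi i\beta_2}$ has degree at most $2$ over $\mbQ$, then $\beta_2\in\frac14\mbZ\cup\frac16\mbZ$. Otherwise, by (a), the characteristic polynomial of the monodromy is the $n$-th cyclotomic polynomial with $n\in\{5,8,10,12\}$. Its roots are distinct and $\beta_1+\beta_2\geq1$, so $\frac1n\leq1-\beta_1<\beta_2<\beta_1\leq1-\frac1n$. Hence each of $x,y$ lies in $\frac14\mbZ\cup\frac16\mbZ$ or in
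\[
\Sigma=\{\tfrac3{10},\tfrac38,\tfrac25,\tfrac5{12},\tfrac7{12},\tfrac35,\tfrac58,\tfrac7{10}\}.
\]

\begin{claim}\label{clm:interval}
We have $x\leq y$, and $x<y$ if $x\in\Sigma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:interval}]
The Hodge metric induces a metric of semi-positive curvature on the quotient $\mcO(1)$ of $\mcE$. By (b), its curvature extends to a positive measure on $Z$ with mass at least $\beta_2(P)$ at each point $P$. The total mass is $1$, so $x\leq y$.

If $x=y$, the measure is concentrated at $Q_1$ and $Q_2$. A flat quotient of the Hodge bundle comes from a unitary local subsystem \cite{Fuj78b, Pet84}. So $\mathbb V_\mbC$ contains a local system of rank $1$ with monodromy $e^{\pm2\pi ix}$ at $Q_1$ and trivial monodromy outside $Q_1,Q_2$. If $x\in\Sigma$, this local system has four distinct Galois conjugates, and they span $\mathbb V_\mbC$. Then the monodromy is finite, the periods are constant, and $H^{1,0}$ is the sum of two of these conjugates. Each of them has weights $\beta$ and $1-\beta$ at $Q_1$ and $Q_2$, so its upper canonical extension has degree $1$. This contradicts $\deg\mcE=3$.
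\end{proof}

If $[x,y]$ meets $\frac14\mbZ\cup\frac16\mbZ$, then $P_4(X)\neq0$ or $P_6(X)\neq0$. Otherwise $x<y$ are elements of $\Sigma$ which are not separated by $\frac13,\frac12$ or $\frac23$. After exchanging $Q_1$ and $Q_2$ if necessary, $[x,y]$ contains $[\frac38,\frac25]$ or $[\frac25,\frac5{12}]$. The first interval contains $\frac25,\frac9{24},\frac{14}{36}$, and the second one contains $\frac25,\frac{10}{24},\frac{15}{36}$. Thus $(\ast)$ holds.
\end{proof}

\section{The case of Kodaira dimension two}\label{sec:kappa2}

We keep Assumption \ref{asmp}, and suppose that $\kappa(X)=2$ and $q(X)=0$. Let $S,L,B,\Theta,J,J_0$ be given by Lemma \ref{lem:elliptic} for the Iitaka fibration. Then $K_S+L+\Theta$ is big, $P_m(X)\geq P_m(J)$, $h^2(\mcO_J)\neq0$ and $\chi(\mcO_J)=\chi(\mcO_X)\geq1$.

Assume first that $K_S+L$ is big. Recall that $B\sim_\mbQ L$. Let $\pi:S\to S_0$ be the result of a $(K_S+B)$-MMP, and set $L_0=\pi_*L$, $B_0=\pi_*B$ and $D=K_{S_0}+L_0$. Then $(S_0,B_0)$ is klt, $D$ is nef and big, and
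\begin{equation}\label{eqn:mmp}
K_S+L=\pi^*D+E,
\end{equation}
where $E\geq0$ is supported on the whole exceptional locus. In particular $P_m(J)=h^0(S_0,mD)$.

\begin{lemma}\label{lem:singularities}
Every singular point of $S_0$ is a cyclic quotient singularity of type $\frac1n(1,j)$ with $n\leq6$, in coordinates $(x,y)$ such that $L_0$ is locally linearly equivalent to the image of $\{x=0\}$.
\end{lemma}

\begin{proof}
Write the singularity as $\mbC^2/G$, where $G\subset\GL_2$ acts freely outside the origin. Let $\gamma\neq1$ in $G$ have eigenvalues $e^{2\pi iu},e^{2\pi iv}$ with $0<u,v<1$. Let $\nu$ be the monomial valuation with weights $(u,v)$ in eigencoordinates. On $S_0$ it is a positive integer multiple of a divisorial valuation, and its log discrepancy is $u+v$. Define $w\in[0,1)$ by $w\equiv-\nu(L_0)$ modulo $\mbZ$. Then $\gamma\mapsto e^{2\pi iw}$ is a character of $G$.

Since $K_S+L$ is Cartier, \eqref{eqn:mmp} gives the first relation below. Since $(S,B)$ is klt and $K_S+B=\pi^*(K_{S_0}+B_0)+E$, we get the second one:
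\begin{equation}\label{eqn:valuation}
\nu(E)\equiv u+v+w\pmod\mbZ,\qquad u+v-\nu(B_0)>\nu(E)>0 .
\end{equation}
It follows that $u+v+w\geq\nu(E)+1>1$ for every $\gamma\neq1$. This is the Reid--Tai criterion for the action of $G$ on $\mbC^3$ with weights $(u,v,w)$ to have a terminal quotient. By the terminal lemma \cite{MS84}, $G$ is cyclic of some order $n$, the three weights of a generator have order $n$, and two of them add up to $1$.

Choose the generator with $w=1-\frac1n$, and write $(u,v)=(\frac in,\frac jn)$. Then $i=1$, $j=1$ or $i+j=n$. In each case $u+v+w<2$. So $\nu(E)=u+v+w-1$, and \eqref{eqn:valuation} gives $\nu(B_0)<\frac1n$. View $g_2$ and $g_3$ as functions on $\mbC^2$. By the definition of $B$, we get
\[
n\nu(g_2)<4\quad\text{or}\quad n\nu(g_3)<6 .
\]
When finite, these numbers are non-negative integers congruent to $4$ and $6$ modulo $n$. Hence $n\leq6$. If $n=5$, then $n\nu(g_3)=1$, so $i=1$ or $j=1$. If $n\in\{2,3,4,6\}$, the only units modulo $n$ are $\pm1$, and again $i=1$ or $j=1$. We may assume that $i=1$. Then $x$ has the same weight $\frac1n$ as a local equation of $L_0$.
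\end{proof}

\begin{proposition}\label{pro:jacobian}
If $K_S+L$ is big, then $P_4(J)\neq0$ or $P_6(J)\neq0$.
\end{proposition}

\begin{proof}
Set $\chi_m=\chi(S_0,mD)-\chi(S_0,mD-L_0)$. For $m\geq2$ neither sheaf has higher cohomology, by the Kawamata--Viehweg vanishing theorem. Thus $\chi_m\leq P_m(J)$. The relative vanishing theorem gives $R^1\pi_*\mcO_S(K_S+L)=0$. By Serre duality $\chi(S_0,-L_0)=\chi(S,-L)$, so $\chi_0=\chi(\mcO_J)\geq1$.

We apply the Riemann--Roch formula for surfaces with quotient singularities \cite[Section 8]{Rei87}. At a point of type $\frac1n(1,j)$, a divisorial sheaf whose sections are the functions of weight $k$ contributes
\[
\frac1n\sum_{\xi^n=1,\ \xi\neq1}\frac{\xi^{-k}}{(1-\xi)(1-\xi^j)} .
\]
By Lemma \ref{lem:singularities}, $k=-mj$ for $mD$, and $k=-mj-1$ for $mD-L_0$. Therefore
\[
\chi_m=\bigl(m-\tfrac12\bigr)D\cdot L_0+\sum_p\rho_{n_p}(m),\qquad
\rho_n(m)=\frac1n\sum_{\xi\neq1}\frac{\xi^m}{1-\xi}=\frac{n-1}{2n}-\Bigl\{\frac{-m}n\Bigr\},
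\]
where $p$ runs over the singular points, $n_p$ is the order of $p$, and $\{\cdot\}$ is the fractional part. We have $D\cdot L_0=D\cdot B_0\geq0$. As $\chi_0\geq1$, there is at least one singular point. For $n=2,3,4,5,6$ the number $3\rho_n(3)+3\rho_n(4)+\rho_n(6)$ equals
\[
\tfrac14,\quad\tfrac13,\quad\tfrac{11}8,\quad\tfrac15,\quad\tfrac5{12}
\]
respectively. Hence $3\chi_3+3\chi_4+\chi_6>0$, and one of $P_3(J),P_4(J),P_6(J)$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two-form}]
We may work under Assumption \ref{asmp}. By Lemmas \ref{lem:irregular} and \ref{lem:kappa0} and Proposition \ref{pro:kappa1}, the theorem holds if $q(X)>0$ or $\kappa(X)\leq1$. So we are in the situation of this section. If $\kappa(J)=2$, we apply Proposition \ref{pro:jacobian}. If $\kappa(J)=0$ or $1$, then $J$ satisfies $(\ast)$ by the cases already proved, and so does $X$.

It remains to consider the case where $J$ is uniruled. Holomorphic forms descend to the base $T$ of the MRC fibration. Since $h^2(\mcO_J)\neq0$, $T$ is a surface with $P_1(T)\neq0$. We may assume that $T$ is smooth, that $J\to T$ is a morphism, and that $J$ is a resolution of $J_0$.

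Let $\D_J$ be the sum of the strict transform of $h^*\Theta$ and of the reduced exceptional divisor of $J\to J_0$. The fibers of $h$ are reduced and irreducible, so $\D_J$ has standard coefficients. By Lemma \ref{lem:elliptic}(3), $K_J+\D_J$ is the sum of the pullback of $K_S+L+\Theta$ and an effective divisor. Thus it has non-negative degree on the general fiber of $J\to T$. By Theorem \ref{thm:P1}(2), $P_m(J,\D_J)\neq0$ for $m=4$ or $m=6$. Pushing forward to $J_0$ and then to $S$, we obtain
\[
P_m(X)=h^0(S,m(K_S+L)+\lfloor m\Theta\rfloor)\geq P_m(J,\D_J)>0.\qedhere
\]
\end{proof}

\section{Proof of the effective non-vanishing for log canonical pairs}

\begin{proof}[Proof of Theorem \ref{thm:any-dim}]
Choose a resolution $\mu:W\to X$ on which the MRC fibration is a morphism $g:W\to T$. Let $\D_W$ be the sum of the strict transform of $\D$ and of the reduced exceptional divisor. As $(X,\D)$ is log canonical, $K_W+\D_W$ is pseudo-effective, so it has non-negative degree on the general fiber. Since $r\Lambda(r)$ divides $N(r)$, Theorem \ref{thm:P1}(1) gives $P_m(X,\D)\geq P_m(W,\D_W)>0$.
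\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu:W\to X$ be a projective resolution, and let $\D_W$ be the strict transform of $\D$. Then $W$ is a non-algebraic compact K\"ahler manifold, and $P_m(X,\D)\geq P_m(W,\D_W)$.

If $K_X+\D\equiv0$, every non-zero section of $mK_X+\lfloor m\D\rfloor$ gives an effective numerically trivial $\mbQ$-divisor, which must be zero. So in this case $P_m(X,\D)\leq1$, with equality exactly when $m\D$ is integral and $m(K_X+\D)\sim0$. The divisibility in (3) then follows from (1), applied to $2N(r)$ and $3N(r)$. For the bound in (3) it is enough to find one $m\leq\max\{6,r(2r-1)\}$ with $P_m(X,\D)\neq0$.

If $W$ is not uniruled, it satisfies $(\ast)$ by Corollary \ref{cor:kahler}. Since $12$ divides $N(r)$, all three statements follow.

Assume that $W$ is uniruled. After further blow-ups, its MRC fibration is a morphism $g:W\to T$ onto a compact manifold. By Kodaira's criterion $W$ has a non-zero $2$-form, which descends to $T$. So $T$ is a surface with $P_1(T)\neq0$, and the general fiber $F$ is $\mbP^1$. The surface $T$ is non-algebraic, for otherwise $-K_W$ twisted by the pullback of a big line bundle on $T$ would have a big multiple. Every $\mu$-exceptional divisor is projective over a point or a compact curve. Hence it is projective, and it does not dominate $T$. It follows that
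\[
(K_W+\D_W)\cdot F=\mu^*(K_X+\D)\cdot F\geq0,
\]
and this number is zero if $K_X+\D\equiv0$. The three statements now follow from the three parts of Theorem \ref{thm:P1}.
\end{proof}

Finally we construct the examples. They are twisted products, and their fibers are similar to the configurations used in \cite{Flo13}.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $A$ be a non-algebraic complex torus of dimension $2$. For each $e$, let the group $\mu_e$ of $e$-th roots of unity act freely on $A$ by translations.

For $e=4$ and $e=6$, let $C$ be an elliptic curve on which $\mu_e$ acts faithfully fixing the origin. Then $X=(A\times C)/\mu_e$ is a non-algebraic compact K\"ahler manifold with $K_X\equiv0$, and $P_m(X)\neq0$ if and only if $e$ divides $m$. This shows that $12$ divides $m$ and that the bound $6$ is attained. It also settles the case $r=1$.

Let $r\geq2$, and let $2\leq e\leq2r-1$ be odd or a power of $2$. We can write $e=a+b$ with $1\leq a,b\leq r$ coprime: take $\frac{e\pm1}2$ if $e$ is odd, $\frac e2\pm1$ if $4$ divides $e$, and $a=b=1$ if $e=2$. On $\mbP^1$ consider the boundary
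\[
\D_0=\Bigl(1-\frac ar\Bigr)[0]+\Bigl(1-\frac br\Bigr)[\infty]+\frac1r\sum_{\zeta\in\mu_e}[\zeta].
\]
It has degree $2$. So $P_m(\mbP^1,\D_0)\neq0$ only if $r$ divides $m$, and then the sections are spanned by a power of
\[
\frac{dz^r}{z^{r-a}(z^e-1)} .
\]
The rotation $z\mapsto\zeta z$ multiplies this differential by $\zeta^a$, and $a$ is prime to $e$. Let $X=(A\times\mbP^1)/\mu_e$, and let $\D$ be the boundary induced by $\D_0$. Then $X$ is a non-algebraic compact K\"ahler manifold, $(X,\D)$ is klt, $r\D$ is integral and $K_X+\D\equiv0$. Moreover $P_m(X,\D)\neq0$ if and only if $re$ divides $m$.

Letting $e$ run over the prime powers up to $2r-1$, we see that $N(r)$ divides $m$. For $e=2r-1$ the index is $r(2r-1)$.
\end{proof}

\end{document}
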